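\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm1}{Theorem 1}
\newtheorem*{mainthm2}{Theorem 2}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}

\title[Frankel's property via a height function]{Frankel's property in the Riemannian Schwarzschild manifolds via a height function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee and Yeon proved that, in the Schwarzschild $n$-manifold, a free boundary minimal hypersurface meets every totally geodesic hyperplane to which its distance is attained. We give a short proof by applying the second derivative test to one explicit function. The same proof works for a class of rotationally symmetric metrics whose scalar curvature may change sign.
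\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The Riemannian Schwarzschild manifold models the space around a static, spherically symmetric black hole. For $n\geq3$ and mass $m>0$, it is given by
\begin{align*}
M^n=\left\{x\in\mathbb{R}^n: |x|\geq\left(\frac m2\right)^{\frac1{n-2}}\right\},\qquad
g=\left(1+\frac{m}{2|x|^{n-2}}\right)^{\frac4{n-2}}g_{\mathbb{R}^n}.
\end{align*}
Its boundary $\partial M^n$ is the \emph{horizon}. The intersection of $M^n$ with a Euclidean hyperplane through the origin is a \emph{totally geodesic hyperplane}. We say that a hypersurface $\Sigma$ has \emph{free boundary} if $\partial\Sigma\subset\partial M^n$ and $\Sigma$ is orthogonal to the horizon along $\partial\Sigma$. The case $\partial\Sigma=\emptyset$ is allowed.

It has been known since the work of Schoen and Yau \cite{SY} that mass and scalar curvature constrain the minimal surfaces of an asymptotically flat manifold. Rigidity theorems of this kind were proved in \cite{C,CCE}, and free boundary minimal hypersurfaces of $M^n$ itself were studied in \cite{M,BE}. In positive Ricci curvature, Frankel's theorem \cite{F} says that any two closed minimal hypersurfaces intersect. The Ricci curvature of $M^n$, however, is negative in the radial direction, and for $4\leq n\leq7$ there are infinitely many mutually disjoint noncompact area-minimizing hypersurfaces in $M^n$ (\cite{EK}). Lee and Yeon \cite{LY} nevertheless found the following intersection property.

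\begin{mainthm1}[Theorem \ref{thm1}]
Let $\Sigma^{n-1}$ be a smooth connected properly immersed free boundary minimal hypersurface in $(M^n,g)$, and let $P$ be a totally geodesic hyperplane. If the distance between $\Sigma$ and $P$ is attained in a bounded region, then $\Sigma\cap P\neq\emptyset$.
\end{mainthm1}

They deduced from it a half-space theorem.

\begin{mainthm2}[Corollary \ref{cor1}]
If, in addition, $\Sigma$ lies on one side of $P$, then $\Sigma=P$.
\end{mainthm2}

Our purpose is to give a simpler proof of these results. (In \cite{LY}, $\Sigma$ is also assumed to be two-sided, which we do not need.) The only earlier proof known to us that covers all dimensions is the one in \cite{LY}. It doubles $M^n$ across the horizon and applies the second variation formula to a shortest geodesic from $P$ to $\Sigma$. Most of the work goes into showing that the Ricci curvature has positive integral along this geodesic, by integrating the geodesic equations, changing variables several times and comparing two power series. It is also pointed out in \cite{LY} that, for $n=3$, the proof of the slab theorem of \cite{CCE} can be adapted and requires no condition on the distance.

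We work instead with the height function
\begin{align*}
h(x)=\left(1+\frac{m}{2|x|^{n-2}}\right)^{\frac2{n-2}}x_n,\qquad\text{where } P=M^n\cap\{x_n=0\}.
\end{align*}
Suppose that $\Sigma$ lies in $\{h>0\}$. There $h$ is at most the distance to $P$, and their difference tends to zero at infinity as long as $h$ stays bounded. So if the distance to $P$ has a minimum on $\Sigma$, then so does $h$. But $h$ is strictly superharmonic on $\Sigma$ and has zero normal derivative on the horizon, so it has no minimum. No doubling, geodesic equation, second variation or curvature integral is involved.

The model for this argument is the classical proof that a closed minimal submanifold of the round sphere meets every equator, which rests on the fact that the coordinate functions are eigenfunctions of its Laplacian (\cite{T}). Indeed, $h$ is a coordinate function of Flamm's isometric embedding of $M^n$ in $\mathbb{R}^{n+1}$ (cf.\ \cite{Fl}). The counterpart of $h$ in space forms was used by Naff and Zhu \cite[Section 2.2]{NZ} as a test function for stability in their proof of Frankel-type theorems. Applying the maximum principle to a coordinate function on an asymptotically Schwarzschild end goes back to \cite{SY}.

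Section \ref{pre} contains the two facts about $h$ that we need. Theorems 1 and 2 are proved in Section \ref{sec3}. Section \ref{sec4}, on which nothing else depends, records what the argument gives for other rotationally symmetric metrics.

\section{Geometry of the height function}\label{pre}

\subsection{Warped product coordinates}
We recall a standard form of the metric (see also \cite{B,BE}). Put
\begin{align*}
r=|x|,\qquad w=\frac{m}{2r^{n-2}},\qquad u=r(1+w)^{\frac2{n-2}},
\end{align*}
and define $\rho\in[0,\infty)$ by $d\rho=\frac ur\,dr$, with $\rho=0$ on the horizon. Then
\begin{align*}
g=d\rho^2+u(\rho)^2g_S,
\end{align*}
where $g_S$ is the metric of the unit sphere $\mathbb{S}^{n-1}$. Writing a prime for $\frac{d}{d\rho}$, we have $u'=\frac{d\log u}{d\log r}=\frac{1-w}{1+w}$, and $w=1$ on the horizon. Hence
\begin{align}\label{ode}
u'(0)=0,\qquad 1-(u')^2=\frac{2m}{u^{n-2}},\qquad u''=\frac{(n-2)m}{u^{n-1}},
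\end{align}
where the third identity comes from differentiating the second.

\subsection{Height and distance}
Rotations are isometries, so we take $P=M^n\cap\{x_n=0\}$ from now on. The height function is
\begin{align*}
h=u\,\omega,\qquad \omega=\frac{x_n}{|x|}.
\end{align*}
As a coordinate function on the unit sphere, $\omega$ satisfies $|\nabla^S\omega|^2=1-\omega^2$ and $\Hess_S\omega=-\omega\, g_S$.

\begin{lemma}\label{compare}
At every point of $M^n$ where $h\geq0$,
\begin{align*}
h\leq\dist(\cdot,P)\leq u\arcsin\frac hu.
\end{align*}
\end{lemma}

\begin{proof}
The first inequality holds because $h=0$ on $P$ and, by \eqref{ode},
\begin{align*}
|\nabla h|^2=(u')^2\omega^2+(1-\omega^2)\leq1.
\end{align*}
For the second, join the point to $P$ along a meridian of the sphere $\{\rho=\text{const}\}$. This sphere is round of radius $u$, so the arc has length $u\arcsin\omega$.
\end{proof}

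\subsection{The Laplacian along minimal hypersurfaces}

\begin{prop}\label{super}
On any minimal hypersurface $\Sigma$ in $M^n$, we have $\Delta_\Sigma h<0$ wherever $h>0$.
\end{prop}

\begin{proof}
For vector fields $X,Y$ on $\mathbb{S}^{n-1}$, the connection of the warped product is
\begin{align*}
\nabla_{\partial_\rho}\partial_\rho=0,\qquad
\nabla_X\partial_\rho=\frac{u'}{u}X,\qquad
\nabla_XY=\nabla^S_XY-uu'g_S(X,Y)\,\partial_\rho.
\end{align*}
Therefore
\begin{equation}\label{hess}
\begin{aligned}
\Hess h(\partial_\rho,\partial_\rho)&=u''\omega=\frac{u''}{u}\,h,\\
\Hess h(X,\partial_\rho)&=u'X\omega-\frac{u'}{u}\,uX\omega=0,\\
\Hess h(X,Y)&=\left(-u\omega+u(u')^2\omega\right)g_S(X,Y)=-\frac{1-(u')^2}{u^2}\,h\,g(X,Y).
\end{aligned}
\end{equation}
By \eqref{ode}, this says that
\begin{align}\label{hess2}
\Hess h=\frac{mh}{u^n}\left(n\,d\rho^2-2g\right).
\end{align}
Since $\Sigma$ is minimal, $\Delta_\Sigma h$ is the trace of $\Hess h$ over $T\Sigma$. Where $h>0$, we get
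\[
\Delta_\Sigma h=\frac{mh}{u^n}\left(n|\nabla^\Sigma\rho|^2-2(n-1)\right)\leq-(n-2)\frac{mh}{u^n}<0.\qedhere
\]
\end{proof}

\section{Free boundary minimal hypersurfaces and hyperplanes}\label{sec3}

We state the distance condition in the form used in \cite{LY}, with $B_R=\{|x|\leq R\}$.

\begin{thm}\label{thm1}
Let $\Sigma^{n-1}$ be a smooth connected properly immersed free boundary minimal hypersurface in $(M^n,g)$, $n\geq3$, and let $P$ be a totally geodesic hyperplane. Suppose that for some $R_0<\infty$,
\begin{align}\label{dist}
\inf_{R}\dist(\Sigma\cap B_R,P\cap B_R)=\dist(\Sigma\cap B_{R_0},P\cap B_{R_0}).
\end{align}
Then $\Sigma\cap P\neq\emptyset$.
\end{thm}

\begin{proof}
The left side of \eqref{dist} equals $\dist(\Sigma,P)$, and $\Sigma\cap B_{R_0}$ is compact by properness. Hence some point $p\in\Sigma$ minimizes $\dist(\cdot,P)$ on $\Sigma$. Suppose that $\Sigma\cap P=\emptyset$. As $\Sigma$ is connected, we may assume after a reflection that $h>0$ on $\Sigma$.

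We first show that $a=\inf_\Sigma h$ is attained. Choose $q_j\in\Sigma$ with $h(q_j)\to a$. If a subsequence converges in $\Sigma$, then $a$ is attained at its limit. Otherwise $u(q_j)\to\infty$ by properness, and Lemma \ref{compare} gives
\begin{align*}
h(p)\leq\dist(p,P)\leq\dist(q_j,P)\leq u(q_j)\arcsin\frac{h(q_j)}{u(q_j)}\longrightarrow a,
\end{align*}
so $a$ is attained at $p$.

Now let $q$ be a minimum point of $h|_\Sigma$. It is a critical point of $h|_\Sigma$, even if $q\in\partial\Sigma$. Indeed, in that case the free boundary condition gives $T_q\Sigma=T_q\partial\Sigma\oplus\mathbb{R}\partial_\rho$. The differential of $h$ vanishes on the first summand because $q$ minimizes $h|_{\partial\Sigma}$, and on the second because $\partial_\rho h=u'(0)\,\omega=0$.

By Taylor's formula, $\Hess_\Sigma h(v,v)\geq0$ whenever $v$ is the initial velocity of a curve in $\Sigma$ starting at $q$. These vectors fill at least an open half-space of $T_q\Sigma$, and a quadratic form that is nonnegative on an open half-space is nonnegative everywhere. Thus $\Delta_\Sigma h(q)\geq0$. Since $h(q)>0$, this contradicts Proposition \ref{super}.
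\end{proof}

\begin{rmk}
Where $h>0$, the trace of \eqref{hess2} over a $k$-plane is at most $(n-2k)mh/u^n$. So Theorem \ref{thm1} holds, with the same proof, for free boundary minimal submanifolds $\Sigma^k$ of any dimension $k>n/2$.
\end{rmk}

As in \cite{LY}, the half-space theorem now follows from the maximum principle.

\begin{cor}[Half-space theorem]\label{cor1}
Let $\Sigma$ and $P$ satisfy the hypotheses of Theorem \ref{thm1}. If $\Sigma$ lies on one side of $P$, then $\Sigma=P$.
\end{cor}

\begin{proof}
We may assume that $h\geq0$ on $\Sigma$. Then $\Delta_\Sigma h\leq0$ by \eqref{hess2}, and $h$ vanishes somewhere on $\Sigma$ by Theorem \ref{thm1}. If $h$ were positive in the interior of $\Sigma$, Hopf's lemma \cite[Lemma 3.4]{GT} would give $\partial_\rho h>0$ at a zero on $\partial\Sigma$, contrary to $u'(0)=0$. So $h$ has an interior zero, and $h\equiv0$ by the strong maximum principle \cite[Theorem 3.5]{GT}. Thus $\Sigma$ is properly immersed in the connected manifold $P$ of the same dimension, with $\partial\Sigma\subset\partial P$. Its image is open and closed in $P$, and hence equals $P$.
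\end{proof}

\section{Other rotationally symmetric metrics}\label{sec4}

Lee and Yeon \cite[Section 4]{LY} also treated perturbations of the Schwarzschild metric that preserve their integral inequality for the Ricci curvature. The height function leads to a different sufficient condition, which makes no reference to the Schwarzschild metric. Let $g=d\rho^2+u(\rho)^2g_S$ on $[0,\infty)\times\mathbb{S}^{n-1}$, where $u$ is smooth and positive, and assume that
\begin{align*}
\text{(a)}&\quad u'(0)=0,\quad |u'|<1,\quad \lim_{\rho\to\infty}u(\rho)=\infty,\\
\text{(b)}&\quad uu''<(n-2)\left(1-(u')^2\right).
\end{align*}

\begin{thm}\label{thm2}
If $g$ satisfies \textup{(a)} and \textup{(b)}, then Theorem \ref{thm1} and Corollary \ref{cor1} hold for $g$, with $P=\{\omega=0\}$ and $B_R=\{\rho\leq R\}$.
\end{thm}

\begin{proof}
Let $h=u\omega$. The proof of Lemma \ref{compare} uses only $|u'|\leq1$. Taking the trace of \eqref{hess} over a minimal hypersurface $\Sigma$, with $t=|\nabla^\Sigma\rho|^2\in[0,1]$, gives
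\begin{align*}
\Delta_\Sigma h=\frac{h}{u^2}\left[t\,uu''-(n-1-t)\left(1-(u')^2\right)\right].
\end{align*}
The bracket is affine in $t$. It is negative at $t=0$ by (a) and at $t=1$ by (b), so Proposition \ref{super} holds for $g$, and $\Delta_\Sigma h=0$ where $h=0$. Beyond these facts, the proofs in Section \ref{sec3} use only $u'(0)=0$ and $u\to\infty$.
\end{proof}

For the Schwarzschild metric, the left side of (b) is half of the right side. This leaves room for scalar curvature of both signs.

\begin{ex}
Let $u_0=(2m)^{\frac1{n-2}}$, let $\chi\not\equiv0$ be a smooth function with compact support in $(u_0,\infty)$, and put $\mu=m+\varepsilon\chi$. For small $\varepsilon>0$, define $u(\rho)$ by
\begin{align*}
\rho=\int_{u_0}^{u}\left(1-\frac{2\mu(s)}{s^{n-2}}\right)^{-\frac12}ds.
\end{align*}
The resulting metric is Schwarzschild near the horizon and near infinity, and it satisfies (a). Condition (b) becomes $(n-2)\mu+u\frac{d\mu}{du}>0$, which holds for small $\varepsilon$. The scalar curvature
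\begin{align*}
\operatorname{Scal}=\frac{n-1}{u^2}\left[(n-2)\left(1-(u')^2\right)-2uu''\right]=\frac{2(n-1)\varepsilon}{u^{n-1}}\,\frac{d\chi}{du}
\end{align*}
changes sign.
\end{ex}

\begin{thebibliography}{00}
\bibitem{BE} Barbosa, E., Espinar, J. M.: On free boundary minimal hypersurfaces in the Riemannian Schwarzschild space. J. Geom. Anal., \textbf{31}, 12548--12567 (2021)
\bibitem{B} Brendle, S.: Constant mean curvature surfaces in warped product manifolds. Publ. Math. Inst. Hautes \'Etudes Sci., \textbf{117}, 247--269 (2013)
\bibitem{C} Carlotto, A.: Rigidity of stable minimal hypersurfaces in asymptotically flat spaces. Calc. Var. Partial Differ. Equ., \textbf{55}, Art. 54 (2016)
\bibitem{CCE} Carlotto, A., Chodosh, O., Eichmair, M.: Effective versions of the positive mass theorem. Invent. Math., \textbf{206}, 975--1016 (2016)
\bibitem{EK} Eichmair, M., Koerber, T.: Schoen's conjecture for limits of isoperimetric surfaces. arXiv:2303.12200 (2023)
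\bibitem{Fl} Flamm, L.: Beitr\"age zur Einsteinschen Gravitationstheorie. Phys. Z., \textbf{17}, 448--454 (1916)
\bibitem{F} Frankel, T.: On the fundamental group of a compact minimal submanifold. Ann. of Math., \textbf{83}, 68--73 (1966)
\bibitem{GT} Gilbarg, D., Trudinger, N. S.: Elliptic partial differential equations of second order. Second edition, Springer (1983)
\bibitem{LY} Lee, J., Yeon, E.: Frankel's property for free boundary minimal hypersurfaces in the Riemannian Schwarzschild manifolds. arXiv:2206.12581 (2022)
\bibitem{M} Montezuma, R.: On free boundary minimal surfaces in the Riemannian Schwarzschild manifold. arXiv:1903.11214 (2019)
\bibitem{NZ} Naff, K., Zhu, J. J.: Half-space intersection properties for minimal hypersurfaces. arXiv:2401.09669 (2024)
\bibitem{SY} Schoen, R., Yau, S. T.: On the proof of the positive mass conjecture in general relativity. Comm. Math. Phys., \textbf{65}, 45--76 (1979)
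\bibitem{T} Takahashi, T.: Minimal immersions of Riemannian manifolds. J. Math. Soc. Japan, \textbf{18}, 380--385 (1966)
\end{thebibliography}

\end{document}
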